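# A short proof of the Razumov–Stroganov conjecture by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Razumov–Stroganov conjecture, a theorem of Cantini and Sportiello, states that the numbers of fully-packed loop configurations on the square with given link patterns form the ground state of the dense $O(1)$ loop model. We give a short, self-contained proof. In every configuration exactly one path enters straight through the bottom row. Sorting configurations by the colour and the label of that path yields the eigenvalue equation term by term. The argument also gives an explicit bijection.

## 1. Introduction

Alternating sign matrices go back to Mills, Robbins and Rumsey [1], and were enumerated by Zeilberger [2] and Kuperberg [3]. They are in bijection with *fully-packed loop configurations* (FPL) on a square, whose paths pair the boundary points into a *link pattern*. Wieland [4] proved that the number of FPL with a given pattern does not change when the pattern is rotated. His tool was a local recolouring called *gyration*.

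Razumov and Stroganov [5] conjectured that these numbers are the components of the ground state of the dense $O(1)$ loop model on a cylinder. The sum rule [6] and some infinite families of components [7] were settled first. Cantini and Sportiello then gave two complete proofs.

Their first proof [8] extends gyration to general domains and boundary conditions. It derives five relations for partially frozen squares, combines them by a recursion along the bottom row, and cancels the remainder along gyration orbits. Striker [9] later interpreted this last step as a homomesy.

Their second proof [10], the simplest that we know of, goes through a refinement conjectured by Di Francesco [11]. It considers the FPL in which the unique straight path through the bottom row is black, weighted by the position of that path. Their generating vector is shown to solve a one-parameter *scattering equation*, by checking two projections of the equation. A symmetrisation argument then leads to the ground state, and a bijection leads back to the ordinary enumeration.

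In this paper we also count the FPL whose straight path is white. Let $|s\rangle$ be the vector that enumerates FPL by link pattern, and let $e_j$ be the Temperley–Lieb operators. Allowing all boundary colourings and labellings gives an ensemble enumerated by $4n|s\rangle$. The straight path divides it into $2n$ black classes, each enumerated by $|s\rangle$, and $2n$ white classes, enumerated by the vectors $e_j|s\rangle$. That is the whole proof. It needs no recursion, parameter, scattering equation or symmetrisation, and it never leaves the square with alternating boundary conditions.

The ingredients have clear antecedents. Lemma 4.1 is due to Wieland, and our proof of it follows [4, 8]. Labelling from the straight path, and the bijection of Section 4.2, come from [10]. The map of Section 4.3 is one step of the generalised gyration of [8] on the square without its bottom row, and its analysis is akin to the "simple path reversal" of [8]. What we add is the use of this single step to identify $e_j|s\rangle$ with a white class, and the double count that then finishes the proof. All these ingredients are proved below.

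The paper is organised as follows. Section 2 states the result. Section 3 deduces it from three counting identities, which are proved in Section 4. Section 5, which is not needed for the theorem, turns the proof into a bijection.

## 2. Statement of the conjecture

### 2.1. Fully-packed loops on the square

Fix $n\ge1$. The *vertices* are the points of $\{1,\dots,n\}^2$. The *edges* are the unit edges of $\mathbb Z^2$ incident to at least one vertex, and the $4n$ edges incident to only one are the *legs*. We number the legs counter-clockwise, modulo $4n$, so that for $1\le p\le n$ leg $p$ hangs below the vertex $v_p=(p,1)$. Thus leg $0$ is the left edge at $v_1$, and leg $n+1$ is the right edge at $v_n$.

An *FPL* is a black and white colouring of the edges, with two edges of each colour at every vertex, in which the legs alternate in colour. A *labelled FPL* also carries labels $1,\dots,2n$, taken modulo $2n$, placed on the black legs in counter-clockwise order.

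Let $\mathcal F$ be the set of all labelled FPL, with either boundary colouring and any starting point for the labels. Let $\mathcal F_{j,p}$ be the subset in which label $j$ is on leg $p$. The place of one label determines all the others, so

$$
\mathcal F_{j,p}=\mathcal F_{1,\,p-2j+2},\qquad \mathcal F=\bigsqcup_{p=1}^{4n}\mathcal F_{1,p}. \tag{1}
$$

The black edges of $\phi\in\mathcal F$ form closed loops and $n$ disjoint paths. These paths define a non-crossing pairing $\pi(\phi)$ of the labels, the *link pattern* of $\phi$.

### 2.2. Temperley–Lieb operators and vector notation

The operator $e_j$ fixes a link pattern in which $j$ is paired with $j+1$. In any other pattern, it replaces the pairs $\{j,a\},\{j+1,b\}$ by $\{j,j+1\},\{a,b\}$.

We extend $e_j$ linearly to the vector space with basis $|\pi\rangle$ indexed by link patterns. For $X\subseteq\mathcal F$ we put

$$
|X\rangle=\sum_{\phi\in X}|\pi(\phi)\rangle .
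$$

The usual enumeration of FPL by link pattern is $|s\rangle=|\mathcal F_{1,1}\rangle$.

### 2.3. The conjecture

**Theorem 2.1** (Razumov–Stroganov correspondence [5, 8]). *For every $n\ge1$,*

$$
\sum_{j=1}^{2n}e_j\,|s\rangle=2n\,|s\rangle .
$$

This equation determines $|s\rangle$ up to a scalar. Indeed, $e_1e_3\cdots e_{2n-1}$ sends all patterns to the same one, so the Markov chain that applies a uniformly random $e_j$ has a unique stationary distribution. That distribution is the ground state of the loop model.

## 3. Proof of the conjecture

### 3.1. The straight leg

Let $\phi\in\mathcal F$ and $1\le p\le n$. Exactly one other edge at $v_p$ has the colour of leg $p$. We set $d_p(\phi)=L$, $S$ or $R$ according as it is the left, the upper or the right edge. The letters record whether the path entering along leg $p$ turns left, goes straight or turns right.

Consecutive legs have opposite colours. In particular, the edge $v_pv_{p+1}$ has the colour of exactly one of the legs $p$ and $p+1$. Hence

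$$
d_1\ne L,\qquad d_n\neq R,\qquad d_p=R\iff d_{p+1}\ne L\quad(1\le p<n). \tag{2}
$$

**Lemma 3.1.** *A word $d_1\cdots d_n$ in the letters $L,S,R$ that satisfies (2) contains exactly one $S$.*

*Proof.* Since $d_n\ne R$, there is a first letter different from $R$. It either begins the word or follows an $R$, so it is not $L$, and must be $S$. By (2), all later letters are $L$. ∎

We call the unique leg $k$ with $d_k(\phi)=S$ the *straight leg* of $\phi$. It divides $\mathcal F$ into $4n$ classes, two for each label $j$:

- $B_j$: the straight leg is black and has label $j$;
- $W_j$: the straight leg is white and lies between the black legs labelled $j$ and $j+1$.

### 3.2. The double count

**Proposition 3.2.** *For all $j$ and $p$,*

$$
\text{(a)}\ \ |\mathcal F_{j,p}\rangle=|s\rangle,\qquad
\text{(b)}\ \ |B_j\rangle=|s\rangle,\qquad
\text{(c)}\ \ |W_j\rangle=e_j\,|B_{j+1}\rangle .
$$

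The three parts are proved in Sections 4.1, 4.2 and 4.3 respectively.

*Proof of Theorem 2.1.* Count $\mathcal F$ first by the place of label $1$, and then by the class of the straight leg:

$$
4n\,|s\rangle=|\mathcal F\rangle=\sum_{j=1}^{2n}|B_j\rangle+\sum_{j=1}^{2n}|W_j\rangle=2n\,|s\rangle+\sum_{j=1}^{2n}e_j\,|s\rangle .\qquad ∎
$$

## 4. Gyration and the three identities

### 4.1. Wieland's map

A *face* is a unit square of $\mathbb Z^2$ with at least one vertex among its corners. Faces bounded by four edges are *plaquettes*. Each of the other $4n$ faces, the *boundary faces*, contains two consecutive legs $p,p+1$ and at most one further edge. A plaquette is *alternating* if the colours of its sides alternate.

Divide the faces into the two classes of a chessboard. The boundary faces belong to the two classes in turn. Given $\phi\in\mathcal F$, we call *active* the class containing the boundary faces with leg $p$ black and leg $p+1$ white. Every edge lies in exactly one active face. Every vertex lies on two diagonally opposite active faces, each containing two of its edges.

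The *half-gyration* $H\phi$ is obtained in two steps:

1. reverse the colour of every edge, except the sides of alternating active plaquettes;
2. move every label from its leg $p$ to leg $p+1$.

**Lemma 4.1** (Wieland). *The map $H$ is a permutation of $\mathcal F$, and $\pi(H\phi)=\pi(\phi)$.*

*Proof.* If an active face has $b$ black edges at a vertex, it has $2-b$ after step 1. This includes alternating plaquettes, where $b=1$. So every vertex still has two black edges. All legs are reversed, hence $H\phi\in\mathcal F$.

For a fixed class of faces, step 1 is an involution. The class that was used can be read from $H\phi$, where it is the inactive one. So $H$ is injective, and therefore a permutation.

To compare link patterns, glue the free ends of the two legs of each active boundary face of $\phi$, and put the label at the glued point. Step 2 leaves it at that point. The active faces are now cycles of length at most $4$. Call a point of a cycle a *switch* if the two edges of the cycle at that point differ in colour. All glued points are switches. A vertex is a switch on both of its cycles or on neither, and the black path through it changes cycle exactly in the former case.

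Step 1 preserves the switches. It also preserves the way in which the black arcs of each cycle pair them. This is automatic for a cycle with zero or two switches, and a cycle with four switches is an alternating plaquette, which is unchanged. The black path from any label therefore visits the same switches before and after, and ends at the same label. ∎

*Proof of Proposition 3.2(a).* The map $H$ sends $\mathcal F_{1,p}$ bijectively onto $\mathcal F_{1,p+1}$ and preserves link patterns. Now use (1). ∎

### 4.2. The black classes: following one label

As a label travels along the bottom side under $H$, it is on the straight leg exactly once. The reason is again Lemma 3.1.

*Proof of Proposition 3.2(b).* Suppose that leg $p$ is black in $\psi\in\mathcal F$, with $1\le p<n$. The edge $v_pv_{p+1}$ lies in an active boundary face, so $H$ reverses it, and leg $p+1$ is black in $H\psi$. Therefore

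$$
d_p(\psi)=R\iff v_pv_{p+1}\text{ is black in }\psi\iff d_{p+1}(H\psi)\ne L. \tag{3}
$$

Take $\phi\in\mathcal F_{j,1}$. For $1\le p\le n$, label $j$ is on leg $p$ in $H^{p-1}\phi$. Consider the word

$$
d_1(\phi)\;d_2(H\phi)\;\cdots\;d_n(H^{n-1}\phi).
$$

As in every FPL, $d_1\ne L$ and $d_n\ne R$. Together with (3), this shows that the word satisfies (2), so it contains exactly one $S$. In other words, exactly one of $\phi,H\phi,\dots,H^{n-1}\phi$ belongs to $B_j$.

Send $\phi$ to that configuration. An element $\psi\in B_j$ with straight leg $k$ has the unique preimage $H^{1-k}\psi$. We have obtained a bijection $\mathcal F_{j,1}\to B_j$ that preserves link patterns, and (b) follows from (a). ∎

### 4.3. The white classes: reversing one more plaquette

*Proof of Proposition 3.2(c).* Fix $k$, and let $\phi\in B_{j+1}$ have straight leg $k$. The active faces at $v_k$ are the boundary face at its lower right and a face $\gamma$ at its upper left. Define $K\phi$ in the same way as $H\phi$, except that **$\gamma$ is reversed even if it is an alternating plaquette**.

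The rule $b\mapsto2-b$ still holds, so $K\phi\in\mathcal F$. With $\gamma$ and its chessboard class fixed, this recolouring is an involution, and it reverses all four edges at $v_k$. It thus exchanges the FPL in which leg $k$ is straight and black with those in which leg $k$ is straight and white. The labels $j,j+1$ move from legs $k-2,k$ to legs $k-1,k+1$. Taking all $k$ together, we get a bijection $K:B_{j+1}\to W_j$. It remains to show that

$$
\pi(K\phi)=e_j\,\pi(\phi). \tag{4}
$$

In $K\phi$ both horizontal edges at $v_k$ are black. The left one meets the black leg $k-1$, or is that leg if $k=1$. The right one meets the black leg $k+1$, or is that leg if $k=n$. So in $K\phi$ the labels $j$ and $j+1$ are joined along the bottom row.

If $\gamma$ is not an alternating plaquette, then $K\phi=H\phi$. Hence $\pi(K\phi)=\pi(\phi)$. This pattern pairs $j$ with $j+1$, so it is fixed by $e_j$, and (4) holds.

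If $\gamma$ is an alternating plaquette, then $K\phi$ and $H\phi$ differ only on $\gamma$. Its horizontal sides are black in $K\phi$, and its vertical sides are black in $H\phi$.

```
        φ                      Hφ                     Kφ

  o   o   o   o          o   o   o   o          o   o---o   o
      | γ |                  | γ |                    γ
  o---o   *   o          o   o   *---o          o   o---*---o
  |       |                  |       |              |       |
  j      j+1                 j      j+1             j      j+1
```

*Figure 1. The alternating case, with $v_k$ marked by a star. Only the relevant black edges are drawn.*

In $H\phi$, the paths from $j$ and $j+1$ reach the two lower corners of $\gamma$ and climb its vertical sides. Reversing $\gamma$ joins $j$ to $j+1$ through the lower side, and joins the remaining parts of the two paths through the upper side. If $j$ and $j+1$ were already paired, the remaining part closes into a loop and the pattern is unchanged. Otherwise their former partners become paired. This is the definition of $e_j$, so $\pi(K\phi)=e_j\,\pi(H\phi)=e_j\,\pi(\phi)$. ∎

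The proof of Theorem 2.1 is complete.

## 5. A bijective form, and perspectives

Ayyer and Zeilberger [12] asked for a bijective proof of the conjecture, on pairs made of an FPL and an index. The proof above is bijective except for the final subtraction of $2n|s\rangle$. The next lemma removes that subtraction. It is in the spirit of the orbit analyses in [8] and [10, Section 5.1].

**Lemma 5.1.** *Fix $k$. Along an orbit of $H$, the successive configurations with straight leg $k$ have that leg alternately black and white.*

*Proof.* Follow the letter $d_k$ along the orbit, together with the colour of leg $k$, which changes at every step. A black leg $k$ is reversed together with the right edge at $v_k$, so that step preserves the truth value of $d_k=R$. Likewise, a step from a white leg preserves the truth value of $d_k=L$.

Hence a white $S$ or a white $R$ is followed by a black $S$ or a black $R$, and a black $R$ is followed by a white $R$. The first $S$ after a white $S$ is therefore black. Exchanging the two colours, and $L$ with $R$, gives the other case. ∎

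Put $B=\bigsqcup_jB_j$ and $W=\bigsqcup_jW_j$. For $\psi\in W$, let $\rho(\psi)$ be the next configuration in its orbit that has the same straight leg. Orbits are finite, so by Lemma 5.1 the map $\rho:W\to B$ is a bijection. It preserves link patterns.

For $\phi\in\mathcal F_{1,1}$ and a label $j$, define $\beta(\phi,j)$ by applying $H$ until label $j+1$ is on leg $1$, and then until it is on the straight leg. Either stage may take zero steps. By Sections 4.1 and 4.2, $\beta$ is a bijection from $\mathcal F_{1,1}\times\mathbb Z/2n\mathbb Z$ to $B$ that preserves link patterns. Combining this with (4) gives the following.

**Corollary 5.2.** *The map $\beta^{-1}\rho K\beta$ is a permutation $(\phi,j)\mapsto(\phi',j')$ of $\mathcal F_{1,1}\times\mathbb Z/2n\mathbb Z$ such that $\pi(\phi')=e_j\,\pi(\phi)$.*

Each move in this permutation is a half-gyration or its inverse, apart from at most one extra plaquette reversal. We do not claim that it has the more special form proposed in [12], the reversal of a single alternating path. Nor have we treated the one-parameter refinement and the other domains covered by [10]. It would be interesting to find a similar double count for the reflection-symmetric variants of the conjecture [13].
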